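\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\heading}[1]{\bigskip\begin{center}{\bf #1}\end{center}\medskip}
\newcommand{\statement}[2]{\bigskip\noindent{\bf #1:}\par\medskip{\it #2}\par\medskip}
\newcommand{\proofstart}{\noindent{\bf PROOF:}\par\medskip}
\newcommand{\proofpart}[1]{\bigskip\noindent{\it #1}:\par\medskip}
\newcommand{\proofend}{\hspace*{\fill}$\Box$\par\medskip}
\begin{document}

\begin{center}
{\Large\bf THE SELF-EMBEDDING CONJECTURE FOR\\[4pt] COMPUTABLE LINEAR ORDERS IS FALSE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent
{\it 2020 Mathematics Subject Classification}: 03D45 (primary), 03C57 (secondary)\\
{\it Keywords and phrases}: computable linear order, self-embedding, block relation, index set

\heading{Abstract}

Moses proved that a computable linear order with dense condensation-type and no infinite, strongly $\eta$-like interval has a computable copy whose non-block relation is computably enumerable. He deduced the self-embedding conjecture for dense condensation-types. We show that the full conjecture is false: there is a computable linear order with no infinite, strongly $\eta$-like interval, all of whose computable copies have computable non-trivial self-embeddings. No hyperarithmetical condition can replace the conjectured one, since the property in question has a $\Pi^1_1$-complete index set. We also show that if either hypothesis of Moses' theorem is dropped, its conclusion becomes $\Sigma^1_1$-complete, and that having a computable copy with computable block relation is $\Sigma^1_1$-complete.

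\heading{Introduction}

When all the computable copies of a structure share some effective feature, one expects to find the reason in the isomorphism type. Linear orders have often rewarded this expectation; the description of their intrinsically computable relations in Moses [1986] is one instance. This paper concerns two subjects, self-embeddings and the block relation, in which such a description has long been sought. We show that there is none.

Two points of a linear order lie in the same {\it block} if only finitely many points lie between them. The order type of the set of blocks is the {\it condensation-type}. By an interval we mean any convex subset, and an infinite interval is {\it strongly $\eta$-like} if the sizes of its blocks have a finite bound. Thus an order has no infinite, strongly $\eta$-like interval exactly when each of its infinite intervals contains arbitrarily large finite intervals.

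Feiner [1970] found a computable linear order whose block relation is non-computable in every computable copy. The main theorem of Moses [2011], which arose from an attempt to characterize such orders, gives a computable copy with computably enumerable (c.e.) non-block relation under two hypotheses: the condensation-type is dense, and there is no infinite, strongly $\eta$-like interval. Harris [2015] gave another proof for {\it $\eta$-like} orders, the infinite orders whose blocks are all finite. Examples from Moses [1988] and from Coles, Downey, and Khoussainov [1997] show that neither hypothesis can simply be deleted.

Every countably infinite linear order has a self-embedding that is {\it non-trivial}, that is, not the identity (Dushnik and Miller [1940]). If a computable linear order has an infinite, strongly $\eta$-like interval, then each of its computable copies has a computable non-trivial self-embedding. The {\it self-embedding conjecture} asserts the converse (see Kierstead [1987] and Downey [1998]). It was proved for discrete orders in Moses [1988], for $\eta$-like orders by Downey, Kastermans, and Lempp [2009], and for all dense condensation-types in Moses [2011], as a corollary of the theorem above. A different conjecture of Kierstead, concerning $\Pi_1$ automorphisms, was refuted by Ng and Zubkov [2019].

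Our main result, Theorem 1, refutes the self-embedding conjecture. We then extend the construction to show that the orders which the conjecture sought to describe have a $\Pi^1_1$-complete index set (Corollary 1). In particular, no computable infinitary sentence characterizes them. The same extension shows that neither hypothesis of Moses' theorem can be replaced by a hyperarithmetical condition that is both necessary and sufficient, and it gives a negative answer to the characterization problem from which that theorem arose (Corollary 2).

Several tools are borrowed. Growing blocks from protected finite clusters under $\Pi_2$ guesses is as in Moses [2011]. Coding by finite blocks and shuffle sums goes back at least to Fellner [1976] and to Ash, Jockusch, and Knight [1990]. Ruling out a characterization by means of an index set follows Goncharov and Knight [2002] and Downey et al.\ [2015]. The plan of Theorem 2, a diagonalization that succeeds for a well-order but is undone by a Harrison order, follows Harrison-Trainor [2018]. Lemma 2 is due to Moses.

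\heading{The Main Result}

\statement{THEOREM 1}{There is a computable linear order with no infinite, strongly $\eta$-like interval, every computable copy of which has a c.e.\ subset of order type $\eta$, and hence a computable non-trivial self-embedding.}

\proofstart

The last clause follows from the one before it. Given a c.e.\ subset of type $\eta$, we can embed the whole order into it computably, one point at a time, sending the first point somewhere other than to itself.

\proofpart{Preliminary Definitions}

A {\it presentation} is the union of a computable increasing sequence of finite linear orders. After renumbering, an infinite presentation is a computable linear order with universe $\mathbb N$. Let $(M_e,W_e,W'_e)$ effectively list all triples consisting of a presentation and two c.e.\ binary relations. (The relations are needed only in Corollary 2.) Write $\zeta=\omega^\star+\omega$, write $X\cdot K$ for the sum of copies of $X$ indexed by $K$, and put $\Theta=\zeta\cdot\eta$.

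A {\it span} of a linear order is an infinite interval $[p,q]$ such that $p$ is the first point of its block, $q$ is the last point of its block, and both blocks have at least three points. The oracle $\emptyset''$ decides whether a given interval $[p,q]$ of $M_e$ is a span, and whether a given finite set is a block.

A {\it search} is a program with oracle $\emptyset''$ and no input; it either diverges or returns a number. Take the oracle to be a complete $\Sigma_2$ set. A {\it guess} $i$ codes a halting run of the program, including the oracle's answers and, for each positive answer, a number claimed to be the least witness for its existential quantifier. Let $o(i)$ be the output of this run. If $i$ codes no run, it counts as incorrect and $o(i)=0$. Correctness of a guess is $\Pi_2$, so there is a computable relation `$i$ {\it fires} at stage $s$' such that $i$ is correct if and only if it fires infinitely often. A divergent search has no correct guess, and a halting search has exactly one.

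A {\it test} consists of three things. The first is a list $X_0,X_1,\ldots$ of uniformly computable linear orders with uniformly computable block relations, each of which is a span of itself and has no finite block of odd size greater than $1$. The second is a set $G\subseteq\mathbb N$. The third is an effective assignment of a presentation $I(e,\pi)$ to each $e$ and each search $\pi$ that either diverges or returns (the endpoints of) a span of $M_e$. We require:
\begin{itemize}
\item[(a)] If $\pi$ diverges, then $I(e,\pi)\cong X_0$.
\item[(b)] If $\pi$ halts, then $\emptyset''$ can find, uniformly, a $j$ with $I(e,\pi)\cong X_j$.
\item[(c)] If $e\in G$ and $\pi$ returns $J$, then no span of $I(e,\pi)$ is isomorphic to $J$.
\end{itemize}

\statement{LEMMA 1}{There is a test in which $G$ is the set of $e$ such that $M_e$ has no c.e.\ subset of type $\eta$, $X_0=\omega+\omega^\star$, and the list consists of the natural presentations of
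\[
\omega+\Theta+\omega^\star,\qquad \omega+k+\omega^\star\ \ (k\geq0\text{ even}),\qquad k+\omega^\star,\ \ \omega+k\ \ (k\geq4\text{ even}).
\]}

We first deduce the theorem. Let $\pi_e$ search $M_e$ for a block of size $2e+3$, a block of size $2e+5$, and a span between them, and return that span. Put $I_e=I(e,\pi_e)$ and
\[
L=\sum_{e\in\omega}\bigl((2e+3)+\zeta+I_e+\zeta\bigr).
\]
An infinite interval of $L$ has infinite intersection with a displayed $\zeta$ or with some $I_e$. By inspection of the list, it therefore contains an interval of type $\omega$ or $\omega^\star$, and is not strongly $\eta$-like.

Suppose that $M_e\cong L$. Since $I_e$ is a span of $L$, the search $\pi_e$ returns some $J$. The only odd blocks of $L$ are the displayed ones, so an isomorphism carries $J$ into $\zeta+I_e+\zeta$. A span cannot begin or end in a block of type $\zeta$, so the image is a span of $I_e$. By (c), $e\notin G$, as required.

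It remains to prove Lemma 1. The idea is to force $J$ to add a point to any sufficiently large finite interval that we choose. If it refuses, we arrange that $I$ has no place for that interval. If it always complies, we can enumerate a dense subset of it.

\proofpart{The Construction}

Fix $e$ and $\pi$. We build $I=I(e,\pi)$, beginning with four points and declaring the gap in the middle {\it open}. Each guess $i$ has a strategy, which works with the interval $J$ of $M_e$ named by $o(i)$. We describe one strategy and then combine them.

A strategy maintains its own partition of the current finite $I$ into intervals of even size, called {\it clusters}. It {\it starts} by putting four points into the most recently opened gap and dividing $I$, at the middle of these four, into two initial clusters.

Thereafter it makes {\it moves}. A move adds a positive even number of points, never inside a cluster or beyond the ends of $I$, and finishes by opening one gap between neighbouring clusters. Before the next move, other strategies may add an even number of points, but only in that gap. At the beginning of each move the strategy groups any such points into consecutive two-point clusters. It also {\it reads} the next point of $J$, in order of enumeration, if one has appeared. Since it reads at most one point per move, the number of points read never exceeds $|I|$.

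To {\it push to the right of} a cluster $X$ is to make the following move: insert a new two-point cluster immediately to the right of $X$, and open the gap between $X$ and the new cluster. Pushing to the left is symmetric. One cluster is {\it older} than another if its earliest point entered $I$ first.

\medskip\noindent{\it Attacks.}
Suppose that all clusters have size at most $b$, that $x<y$ have been read, and that the set $F$ of points read in $[x,y]$ has size $m>b$. An {\it attack} on $[x,y]$ lasts until a new point of $[x,y]$ is read.

During the attack, let $l$ and $r$ be the current numbers of points read below $x$ and above $y$. Then $l+m+r\leq|I|$. Call a point of $I$ {\it free} if it is among neither the first $l$ nor the last $r$ points, and call a cluster free if it contains a free point. There are at least $m>b$ free points, so there are at least two free clusters. The attack cycles through three phases.
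\begin{itemize}
\item[1:] Let $X$ be the leftmost free cluster. Push to the right of $X$ at every move until $l$ increases.
\item[2:] Let $Y$ be the rightmost free cluster. Push to the left of $Y$ at every move until $r$ increases.
\item[3:] Let $X<Y$ be the two oldest free clusters. Push to the right of $X$ at every move until one of $X,Y$ is no longer free.
\end{itemize}
Stopping conditions are checked just after the reading at the beginning of a move. If one is met, that move is used for the next instruction. All clusters created during an attack have size two.

\medskip\noindent{\it Rounds.}
On starting, the strategy lets $b$ be the size of its larger initial cluster. It pushes to the right of its first cluster until $b+1$ points have been read, and puts the least and greatest of these into a set $D$. It then performs rounds, at the beginning of each of which the following holds:
\begin{quote}
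All clusters have size at most $b$, and whenever $x<y$ are neighbours in $D$, more than $b$ points of $[x,y]$ have been read.
\end{quote}
In a round, take each pair $x<y$ of neighbours in $D$ in turn, and attack $[x,y]$ repeatedly until at least $2b+9$ of its points have been read. When all pairs have been treated, add to $D$, for each pair, a read point $z$ such that $[x,z]$ and $[z,y]$ both contain at least $b+5$ read points. Then make one {\it growth move}: extend every cluster by two points at each end, except at the two ends of $I$; put a new two-point cluster between each two neighbouring clusters; and open the leftmost gap between clusters. Finally replace $b$ by $b+4$. The displayed condition holds again.

\medskip\noindent{\it Combining the strategies.}
At stage $s$, let $i_s$ be the least $i<s$ that fires, or $s$ if there is none. Cancel all strategies $j>i_s$. Start strategy $i_s$ afresh if it is not running, and let it make one move.

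\proofpart{Final Verification}

First we check that the strategies respect each other's gaps. Suppose that $i$ moves, and that $j$ later moves before $i$ has moved again or been cancelled. Then $j>i$, and $j$ was started after that move of $i$. By induction on stages, it was started inside the gap that $i$ opened. Since $j$ works only between its two initial clusters, all the points it adds and all the gaps it opens lie inside that gap too.

Suppose that $\pi$ diverges. Then $i_s\to\infty$, so there are infinitely many $s$ with $i_t>i_s$ for all $t>s$. For each such $s$, a strategy starts at stage $s+1$, and the same induction shows that all later insertions lie between its two initial clusters. These clusters are therefore an initial and a final segment of the completed $I$. They contain every point present at stage $s$, and both grow without bound as $s$ increases. Hence $I\cong\omega+\omega^\star$, which is (a).

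Suppose that $\pi$ returns the span $J$. The strategy for the correct guess has a final run, which makes infinitely many moves and reads all of the infinite order $J$.

During an attack in this run, every insertion is made between two free points. So a point that is once among the first $l$ points acquires no new predecessor during the attack, and is never free again. The same holds for the last $r$ points and their successors. Moreover, phase 3 cannot last forever. During that phase nothing is inserted to the left of $X$ or to the right of $Y$, so $l$ and $r$ are bounded while both clusters remain free. But $l+r\to\infty$ in an unending attack. This leaves four outcomes.

\begin{itemize}
\item {\it Some phase 1 lasts forever.} Let $k$ be the number of points of $I$ up to the end of $X$. It is even and at least four. Since $X$ contains the $(l+1)$st point, $k\leq l+b<l+m$. The repeated pushes make $I\cong k+\omega^\star$. The only span of this order is the whole order, and it has no finite initial segment with more than $k$ points. But $J$ has an initial segment with $l+m$ points. So no span of $I$ is isomorphic to $J$.

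\item {\it Some phase 2 lasts forever.} Symmetrically, $I\cong\omega+k$ with $k\geq4$ even, and no span of $I$ is isomorphic to $J$.

\item {\it Some attack has infinitely many phases.} Then $l\to\infty$ and $r\to\infty$. At most one cluster stays free forever. Otherwise the two oldest such clusters would eventually be the two oldest free clusters, and the next phase 3 would never end. The points that are eventually among the first $l$ form an initial segment of type $\omega$, and those eventually among the last $r$ form a final segment of type $\omega^\star$. Both segments are unions of clusters. Hence $I\cong\omega+k+\omega^\star$, where $k\leq b$ is the size of the permanently free cluster, or $0$ if there is none.

In any interval of $I$, at most $k$ points have infinitely many points on both sides. In $J$, all $m>k$ points of $F$ do. So no span of $I$ is isomorphic to $J$.

\item {\it Every attack ends.} Then there are infinitely many rounds. The first cluster grows into a copy of $\omega$, the last into $\omega^\star$, and every other into $\zeta$. A new cluster appears between any two. So $I\cong\omega+\Theta+\omega^\star$. The set $D$ without its two endpoints is a c.e.\ subset of $M_e$ of type $\eta$, so $e\notin G$.
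\end{itemize}

This proves (c). For (b), the oracle $\emptyset''$ can find the correct guess and the stage at which its final run starts. It can then ask whether some attack of this run lasts forever; if so, whether some phase of it lasts forever; and if no phase does, whether some cluster stays free forever. These are $\Sigma_2$ questions, and their answers and witnesses determine the outcome and the number $k$. This completes the proofs of Lemma 1 and Theorem 1.
\proofend

\bigskip

In Theorem 1 each $I_e$ can be located because its markers are unique. We now allow the markers to be repeated, in such a way that a copy can evade a test only by exhibiting an infinite descending sequence of them.

\statement{THEOREM 2}{Fix a test and a $\Pi^1_1$ set $A$. There are uniformly computable linear orders $L_n$, and a computable linear order $N$ with c.e.\ non-block relation, such that:
\begin{itemize}
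\item[(i)] if $n\notin A$, then $L_n\cong N$;
\item[(ii)] if $n\in A$, then $L_n\not\cong M_e$ for every $e\in G$.
\end{itemize}
Each $L_n$ is an ordered sum of pieces of the forms $\Theta+X_j+\Theta$ and $\Theta+k+\Theta+X_j+\Theta+k'+\Theta$, with $k,k'$ finite.}

\proofstart

\proofpart{Preliminary Definitions}

Let $H$ be a computable linear order of type $\omega_1^{CK}\cdot(1+\eta)$. We use the standard fact that there are uniformly computable linear orders $C_n$ such that $C_n$ is well-ordered if $n\in A$, and $C_n\cong H$ otherwise (Harrison [1968]; see Goncharov and Knight [2002], or the proof of Lemma 2.2 in the arXiv version of Harrison-Trainor [2018]). Note that $1+H\cong H$. Also $H\cdot K\cong H$ for every countable $K$ with a least element, because $(1+\eta)\cdot K\cong1+\eta$. Put
\[
K_n=(1+C_n)\cdot\omega,\qquad K'=(1+H)\cdot(1+\omega^\star).
\]
Let $c_0<c_1<\cdots$ in $K_n$ and $d_0>d_1>\cdots$ in $K'$ be the first points of the summands, omitting the leftmost summand in each case. If $n\notin A$, then $K_n\cong H$, and removing finitely many $c_t$ cuts $K_n$ into intervals that all have type $H$. The same is true of $K'$ and the $d_t$.

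Let $Z$ be the shuffle sum of the orders $\Theta+X_j+\Theta$: a sum indexed by $\eta$ in which every summand has one of these types and each type occurs densely. This description determines $Z$ up to isomorphism, by a back-and-forth argument. In particular $Z+Z\cong Z$. The natural presentation of $Z$ has computable block relation. For a {\it label} $a\in\mathbb N$ put
\[
T(a,X)=\Theta+(4a+3)+\Theta+X+\Theta+(4a+5)+\Theta,
\]
and call the two displayed finite blocks {\it markers}. A {\it cell} with label $a$ is either {\it empty}, meaning that it has type $Z$, or {\it holds} some $X$, meaning that it has type $Z+T(a,X)+Z$.

\medskip\noindent{\it Claim.}
Suppose we are given a label $a$, a search $\sigma$, and uniformly computable orders $Y_0,Y_1,\ldots$, each isomorphic to a member of the test's list. Then we can effectively present a cell with label $a$ that is empty if $\sigma$ diverges and holds $Y_j$ if $\sigma$ returns $j$. If the $Y_j$ have uniformly c.e.\ non-block relations, then so does the cell, uniformly.

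\medskip
To prove this, build an order $Q(k,i)$ for each $k\geq1$ and each guess $i$ for $\sigma$. Begin with a single cluster of $k$ points, called the core. At each stage, if $i$ fires, first split the cluster containing the core into the core and the non-empty parts on either side of it. Then, whether or not $i$ fires, extend every cluster by one point at each end, and put a new one-point cluster between each two neighbouring clusters and at both ends of the order.

Two points end up in different blocks exactly when they are at some stage in different clusters, so the non-block relation is c.e. The blocks are ordered in type $\eta$. All have type $\zeta$, except that the core is itself a block if $i$ fires infinitely often. Thus $Q(k,i)\cong\Theta+k+\Theta$ if $i$ is correct, and $Q(k,i)\cong\Theta$ otherwise. The required cell is
\[
\sum_{i\in\omega}\bigl(Z+Q(4a+3,i)+Y_{o(i)}+Q(4a+5,i)\bigr).
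\]
At most one guess is correct, and the terms from incorrect guesses are absorbed into the shuffle sum, so the type is as claimed. Since $Z$ and the $Q(k,i)$ have no endpoints, no block meets two summands. The Claim follows.

\proofpart{The Construction}

Fix $e$. For $t\in\mathbb N$ and $a=\langle e,t\rangle$, a {\it $t$-frame} consists of a block of size $4a+3$, a span, and a block of size $4a+5$, in this order from left to right.

The search $\pi_{e,0}$ looks for the $0$-frame in $M_e$ with least code. The search $\pi_{e,t+1}$ first runs $\pi_{e,t}$. It then looks for the $(t+1)$-frame with least code that lies entirely to the left of the right-hand block of the $t$-frame just found. Each search returns the span of its frame.

Put $I_{e,t}=I(e,\pi_{e,t})$. Let $h=h(e)$ be the least $t$ for which $\pi_{e,t}$ diverges, or $\infty$ if there is none. The condition $h\geq t$ is uniformly c.e.\ in $\emptyset''$. Define
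\[
L_n=\sum_{e\in\omega}\ \sum_{c\in K_n}\ \sum_{t\in\omega}(U_{e,c,t}+V_{e,c,t}),\qquad
N=\sum_{e\in\omega}\ \sum_{c\in K'}\ \sum_{t\in\omega}(U'_{e,c,t}+V'_{e,c,t}).
\]
Here the summands are cells with label $\langle e,t\rangle$, which we say lie {\it over} $c$ at {\it level} $t$. If $h\geq t+2$, then all the $U_{e,c,t}$ and $U'_{e,c,t}$ hold $I_{e,t}$, and all the $V_{e,c,t}$ and $V'_{e,c,t}$ hold $X_0$. Four of these cells are filled under weaker conditions:
\begin{center}
\begin{tabular}{lll}
cell & holds & provided that\\ \hline
$U_{e,c_t,t}$ & $I_{e,t}$ & $h\geq t$\\
$V_{e,c_{t+2},t}$ & $X_0$ & $h\geq t+1$\\
$V'_{e,d_t,t}$ & $X_0$ & $h\geq t$\\
$U'_{e,d_{t+2},t}$ & $I_{e,t}$ & $h\geq t+1$
\end{tabular}
\end{center}
In all other cases the cells are empty.

The Claim presents the cells of $L_n$ uniformly, using constant lists $Y_j$. For the cells of $N$ we use the list $Y_j=X_j$. This is possible because a cell of $N$ is required to hold $I_{e,t}$ only when $\pi_{e,t}$ halts, and then (b) lets a search find a $j$ with $X_j\cong I_{e,t}$. As cells have no endpoints, $N$ has c.e.\ non-block relation. The last assertion of the theorem is clear from the form of the cells.

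\proofpart{Final Verification}

For (i), let $n\notin A$. We compare the $e$th summands of $L_n$ and $N$. It suffices to find an isomorphism $K_n\to K'$ under which corresponding points carry isomorphic sums of cells. If $h=\infty$, all cells are filled, and any isomorphism will do.

Suppose that $1\leq h<\infty$. All cells at levels $t\leq h-2$ are filled, and all cells at levels $t>h$ are empty. Choose an isomorphism sending $c_{h-1},c_h,c_{h+1}$ to $d_{h+1},d_h,d_{h-1}$ respectively. At level $h-1$, the two filled cells of $L_n$ then correspond to the two filled cells of $N$. At level $h$, the only filled cells are $U_{e,c_h,h}$ and $V'_{e,d_h,h}$. Since $\pi_{e,h}$ diverges, $I_{e,h}\cong X_0$ by (a). So the sum of the two level-$h$ cells over $c_h$, and the sum of those over $d_h$, both have type $Z+T(\langle e,h\rangle,X_0)+Z$. If $h=0$, send $c_0$ to $d_0$ and use this last argument alone.

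For (ii), let $n\in A$ and $e\in G$, and suppose that $M_e\cong L_n$. Identify these orders by an isomorphism. The finite blocks of odd size greater than $1$ are exactly the markers. They are well-ordered, because the cells are well-ordered and each cell has at most two markers. We rule out each value of $h$.
\begin{itemize}
\item If $h=\infty$, the right-hand blocks of the frames found form an infinite descending sequence of markers, which is impossible.
\item If $h=0$, the cell $U_{e,c_0,0}$ contains a $0$-frame. So $\pi_{e,0}$ halts, a contradiction.
\item If $h=t+1$, exactly two cells with label $\langle e,t\rangle$ are filled: one over $c_t$, holding $I_{e,t}$, and one over $c_{t+2}$. Between them, over $c_{t+1}$, lies a $(t+1)$-frame. Since $\pi_{e,t+1}$ diverges, the right-hand block of the frame found by $\pi_{e,t}$ must be in the cell over $c_t$. Its left-hand block is then in that cell as well. So its span lies in $\Theta+I_{e,t}+\Theta$, and is a span of $I_{e,t}$. This contradicts (c).
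\end{itemize}
\proofend

\heading{Self-Embeddings and the Block Relation}

To apply Theorem 2 we need a link between its two alternatives. The following lemma is stated, with a proof sketch, under Corollary 2 of Moses [2011] (arXiv version). We include a full proof because we must apply it to orders with infinite intervals that meet only finitely many blocks.

\statement{LEMMA 2 (Moses)}{An infinite computable linear order $L$ with c.e.\ non-block relation and no infinite, strongly $\eta$-like interval has a computable copy with no computable non-trivial self-embedding.}

\proofstart

We may assume that $L$ has endpoints. Indeed $1+L+1$ satisfies the hypotheses, and deleting the endpoints from a suitable copy of it gives a suitable copy of $L$.

Enumerate $L$ and its non-block relation in stages. Two points are {\it apart} once they have been enumerated into that relation. A finite set {\it looks convex} if it is an interval of the part of $L$ enumerated so far. We maintain a growing finite order $M$ and a changing embedding $g$ of $M$ into that part, beginning with two points mapped to the endpoints of $L$.

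The requirements, in order of priority, are $S_0,R_0,S_1,R_1,\ldots$. Each may {\it restrain} a finite subset of $M$. The {\it parameters} of a requirement are the two endpoints and the points restrained with higher priority; it never changes $g$ on these. At each stage the first requirement that is ready acts, and all later ones are reset.

Requirement $S_n$ is ready if it restrains nothing and $n$ has been enumerated into $L$. It puts $n$ into the range of $g$, adding a point to $M$ if necessary, and restrains all of the current $M$.

Requirement $R_e$ deals with the $e$th partial computable function $\varphi_e$. It first becomes ready when it sees a strictly monotone triple $x$, $y=\varphi_e(x)$, $z=\varphi_e(y)$ lying strictly between neighbouring parameters $a<a'$ whose images $p,q$ are apart. Let $F$ be the closed interval of $M$ with ends $y,z$, and let $m=|F|$. The requirement adds $m$ points between $x$ and $y$. If $F$ remains an interval of $M$ forever, $\varphi_e$ cannot be a self-embedding.

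Let $t$ be the size of $[a,a']$ after this addition. Enumerate until $t+m$ points of $(p,q)$ are apart from $q$, or $t+m$ points of $(p,q)$ are apart from $p$. This happens, since $(p,q)$ is infinite and no point shares a block with both $p$ and $q$. The cases are symmetric, so assume the first, and put $E=[a,\max F]$.

Let $C$ be the c.e.\ set of points of $(p,q)$ that are in neither the block of $p$ nor that of $q$. It is an interval of $L$, possibly empty. The requirement completes its action by making a {\it placement}:
\begin{itemize}
\item[1:] If fewer than $m$ points of $C$ have appeared, enumerate $L$ until $[p,q]$ is at least as large as $[a,a']$. Map $[a,a')$, in order, onto the currently first points of $[p,q]$, and restrain $E$.
\item[2:] Otherwise, let the {\it candidate} be the $m$-element set with least code, if any, that is known to lie in $C$ and looks convex. Enumerate until there is a candidate with enough points of $(p,q)$ on each side for $g$ to be redefined on $(a,a')$ so as to map $F$ onto it. Do this, and restrain only $F$.
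\end{itemize}
The wait in case 2 ends. The interval $C$ has at least $m$ points, so it contains an $m$-element interval of $L$; if $C$ is infinite, this uses the hypothesis on $L$. The candidate eventually settles on the least such interval, which has infinitely many points of $(p,q)$ on each side.

From then on, $R_e$ is ready whenever the image of its restrained set does not look convex, and it acts by making another placement.

No later requirement inserts a point inside the interval restrained by $R_e$. An $S_n$ acts only while the image of that interval looks convex. Another $R_j$ adds points only between neighbouring parameters that already have a point between them.

By induction, each requirement acts finitely often. This is clear for $S_n$, so consider $R_e$ after its last reset. If $|C|\geq m$, any sufficiently late placement uses case 2 and the final candidate, and is permanent. If $|C|<m$, more than $t$ of the points found apart from $q$ lie in the block of $p$. So $[p,q]$ has an initial segment with $|E|$ points, and any placement made after these have appeared is permanent.

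The requirements $S_n$ now ensure that $g$ converges to an isomorphism $M\to L$. Suppose that $\varphi_e$ is a non-trivial self-embedding of $M$. It has an infinite, strictly monotone orbit. A tail of this orbit lies between two neighbouring final parameters of $R_e$, whose images are therefore eventually apart. So $R_e$ acts after its last reset and preserves its interval $F$ forever, a contradiction.
\proofend

\statement{COROLLARY 1}{The set of indices of computable linear orders all of whose computable copies have a computable non-trivial self-embedding is $\Pi^1_1$-complete. This remains true among orders with no infinite, strongly $\eta$-like interval.}

\proofstart

The set is $\Pi^1_1$, since isomorphism is $\Sigma^1_1$ and having a computable non-trivial self-embedding is arithmetical. Having no infinite, strongly $\eta$-like interval is also arithmetical.

Apply Theorem 2 to a $\Pi^1_1$-complete set $A$ and the test of Lemma 1. An interval of $L_n$ that meets two pieces contains a block of type $\zeta$. An infinite interval inside one piece has infinite intersection with its $X_j$ or with a copy of $\Theta$. In each case it contains an interval of type $\omega$ or $\omega^\star$. So no $L_n$ has an infinite, strongly $\eta$-like interval.

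If $n\in A$, every computable copy of $L_n$ has a c.e.\ subset of type $\eta$, and hence a computable non-trivial self-embedding. If $n\notin A$, then $L_n\cong N$, and Lemma 2 supplies a computable copy with none.
\proofend

\statement{COROLLARY 2}{Each of the following classes of computable linear orders has a $\Sigma^1_1$-complete index set:
\begin{itemize}
\item[(i)] those with no infinite, strongly $\eta$-like interval that have a computable copy with c.e.\ non-block relation;
\item[(ii)] those of condensation-type $\eta$ that have a computable copy with c.e.\ non-block relation;
\item[(iii)] those of condensation-type $\eta$ that have a computable copy with computable block relation.
\end{itemize}}

\proofstart

Each class is defined by arithmetical conditions and the existence of an isomorphism, so each index set is $\Sigma^1_1$.

For (i), use the orders from Corollary 1. If $n\notin A$, then $N$ is the required copy of $L_n$. If $n\in A$, Lemma 2 shows that there is no such copy.

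For (ii), we construct a second test. Its list consists, with repetitions, of
\[
X_0=\omega+\eta+\omega^\star,\qquad X_1=\omega+\eta+2+\eta+\omega^\star.
\]
Each of these is its own only span. Let $G$ be the set of $e$ for which $W_e$ is the non-block relation of $M_e$.

Given $e$ and $\pi$, let the search $\sigma$ run $\pi$ to obtain $[p,q]$, and then ask the following $\Sigma_2$ question: are there adjacent points $u<v$ in $(p,q)$ with $(p,u),(v,q)\in W_e$? Let $\sigma$ halt exactly if the answer is no. For $e\in G$, the answer is no if $[p,q]\cong X_0$, and yes if $[p,q]\cong X_1$. So (a), (b), and (c) will hold if we present an order $I$ that has type $X_1$ when $\sigma$ halts and type $X_0$ otherwise.

Put $I=(\sum_{i\in\omega}Y_i)+\eta+\omega^\star$, where each $Y_i$ begins as one point and grows as follows. At a stage when some guess $j<i$ for $\sigma$ fires, add a point in every gap and at both ends of $Y_i$. At any other stage when $i$ fires, take one step towards extending $Y_i$ to a copy of $\omega+\eta+2$. To do this, keep an embedding of $Y_i$ into a fixed copy of that order, chosen anew after each stage of the first kind, and add a preimage for the first point missing from its range.

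If no guess is correct, every $Y_i$ is finite, and $I\cong X_0$. If $i$ is correct, then $Y_j$ is finite for $j<i$, $Y_i\cong\omega+\eta+2$, and $Y_j\cong\eta$ for $j>i$. So $I\cong X_1$.

Apply Theorem 2 to this test. Every piece of $L_n$ has condensation-type $\eta$, and hence so does $L_n$. It has a computable copy with c.e.\ non-block relation exactly when $n\notin A$.

For (iii), repeat the proof of (ii), including that of Theorem 2, with oracle $\emptyset'$ in all searches and in (b). Now let $G$ be the set of $e$ for which $W_e$ is the non-block relation of $M_e$ and $W'_e$ is its block relation. Two changes are needed.

First, the searches treat $W'_e$ as the block relation and $W_e$ as its complement. Being a finite block and being a span are then Boolean combinations of $\Sigma_1$ conditions, so $\emptyset'$ can search for frames. In the question asked by $\sigma$, replace adjacency by $(u,v)\in W'_e$, which makes the question $\Sigma_1$. For $e\in G$ all of these have their previous meanings. For $e\notin G$ a search may return a pair that is not a span. This is harmless, since (a) and (b) hold for the second test whatever pair is returned, and the correctness of frames was used only for $e\in G$.

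Second, the correctness of a guess is now $\Pi_1$. In building $Q(k,i)$ we therefore never split a cluster. Instead we refrain from extending the core until $i$ is seen to be incorrect. The order type is as before, but two points now lie in the same block exactly when they lie in the same cluster as soon as both have appeared. So the cells of $N$, and $N$ itself, have computable block relation. Hence $L_n$ has a computable copy with computable block relation exactly when $n\notin A$.
\proofend

Our counterexamples to the conjecture all contain a copy of $\eta$. We leave open whether the conjecture holds for scattered linear orders.

\heading{References}

\begin{itemize}
\item[][1990] C.\ Ash, C.\ Jockusch, Jr., and J.\ Knight, {\it Jumps of orderings}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 319}, 573--599

\item[][1997] R.\ Coles, R.\ Downey, and B.\ Khoussainov, {\it On initial segments of computable linear orders}, Order {\bf 14}, 107--124

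\item[][1998] R.\ Downey, {\it Computability theory and linear orderings}, `Handbook of recursive mathematics', vol.\ 2 (North-Holland, Amsterdam), 823--976

\item[][2015] R.\ Downey, A.\ Kach, S.\ Lempp, A.\ Lewis-Pye, A.\ Montalb\'an, and D.\ Turetsky, {\it The complexity of computable categoricity}, Adv.\ Math.\ {\bf 268}, 423--466

\item[][2009] R.\ Downey, B.\ Kastermans, and S.\ Lempp, {\it On computable self-embeddings of computable linear orderings}, J.\ Symbolic Logic {\bf 74}, 1352--1366

\item[][1940] B.\ Dushnik and E.\ Miller, {\it Concerning similarity transformations of linearly ordered sets}, Bull.\ Amer.\ Math.\ Soc.\ {\bf 46}, 322--326

\item[][1970] L.\ Feiner, {\it Hierarchies of Boolean algebras}, J.\ Symbolic Logic {\bf 35}, 365--373

\item[][1976] S.\ Fellner, {\it Recursiveness and finite axiomatizability of linear orderings}, Thesis, Rutgers University

\item[][2002] S.\ Goncharov and J.\ Knight, {\it Computable structure and non-structure theorems}, Algebra and Logic {\bf 41}, 351--373

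\item[][2015] C.\ Harris, {\it On limitwise monotonicity and maximal block functions}, Computability {\bf 4}, 119--139

\item[][1968] J.\ Harrison, {\it Recursive pseudo-well-orderings}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 131}, 526--543

\item[][2018] M.\ Harrison-Trainor, {\it There is no classification of the decidably presentable structures}, J.\ Math.\ Logic {\bf 18}; arXiv:1702.06587

\item[][1987] H.\ Kierstead, {\it On $\Pi_1$-automorphisms of recursive linear orders}, J.\ Symbolic Logic {\bf 52}, 681--688

\item[][1986] M.\ Moses, {\it Relations intrinsically recursive in linear orders}, Z.\ Math.\ Logik Grundlag.\ Math.\ {\bf 32}, 467--472

\item[][1988] M.\ Moses, {\it Decidable discrete linear orders}, J.\ Symbolic Logic {\bf 53}, 531--539

\item[][2011] M.\ Moses, {\it The block relation in computable linear orders}, Notre Dame J.\ Formal Logic {\bf 52}, 289--305; arXiv:0904.4286

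\item[][2019] K.\ M.\ Ng and M.\ Zubkov, {\it On Kierstead's conjecture}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 372}, 3713--3753
\end{itemize}

\end{document}
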